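\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.7cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bu}{\mathbf u}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\boldsymbol\varphi}
\newcommand{\bq}{\boldsymbol\psi}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Critical Hartree system with large potentials]
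{Infinitely many positive solutions for a critical coupled Hartree system
with potentials of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J50, 35B33, 35J61, 58E05}
\keywords{Coupled Hartree system; Hardy-Littlewood-Sobolev critical exponent;
Benci-Cerami problem; configuration spaces.}

\begin{abstract}
We consider the system
$$
\left\{\begin{array}{ll}
-\Delta u+V_1(x)u=\alpha_1(|x|^{-4}\ast u^2)u+\beta(|x|^{-4}\ast v^2)u&\mbox{in }\R^N,\\[1mm]
-\Delta v+V_2(x)v=\alpha_2(|x|^{-4}\ast v^2)v+\beta(|x|^{-4}\ast u^2)v&\mbox{in }\R^N,
\end{array}\right.
$$
with $N\ge5$, $0<\alpha_1,\alpha_2<\beta$ and $0\le V_1,V_2\in L^{N/2}(\R^N)$.
Gao, Liu, Moroz and Yang found one positive solution when the $L^{N/2}$ norms of
the potentials are small. We prove that there are infinitely many, with no
smallness, symmetry or regularity assumption, as soon as $V_1+V_2$ is bounded away
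from zero on some ball. For continuous potentials this only asks that they do not
both vanish identically. For potentials without this property we obtain one
positive solution under a weaker smallness condition than the known one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A mixture of two condensates with a long range interaction $K$ is described, in the
mean field regime, by the Hartree equations
$$
i\partial_t\Psi_j=-\Delta\Psi_j+W_j(x)\Psi_j
-\big(K\ast(\alpha_j|\Psi_j|^2+\beta|\Psi_{3-j}|^2)\big)\Psi_j,\qquad j=1,2;
$$
see \cite{GLMY} for the physical background. If $K(x)=|x|^{-4}$, the profiles of
standing waves satisfy
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
-\Delta u+V_1(x)u=\alpha_1(|x|^{-4}\ast u^2)u+\beta(|x|^{-4}\ast v^2)u&\mbox{in }\R^N,\\[1mm]
-\Delta v+V_2(x)v=\alpha_2(|x|^{-4}\ast v^2)v+\beta(|x|^{-4}\ast u^2)v&\mbox{in }\R^N.
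\end{array}\right.
\end{equation}
Our standing assumptions are
\begin{equation}\label{hyp}
N\ge5,\qquad 0<\alpha_1,\alpha_2<\beta,\qquad 0\le V_1,V_2\in L^{N/2}(\R^N).
\end{equation}
Solutions are understood weakly in $H=D^{1,2}(\R^N)\times D^{1,2}(\R^N)$. A solution
is \emph{positive} if both components are positive almost everywhere. For locally
bounded potentials such a solution is $C^1$ and positive everywhere
(Lemma~\ref{reg}).

The model for \eqref{sys} is the equation $-\Delta u+Vu=u^{\frac{N+2}{N-2}}$ with
$V\ge0$, $V\not\equiv0$. It has no ground state, and Benci and Cerami \cite{BC} found
a positive solution between the energies of one and two bubbles when the $L^{N/2}$
norm of $V$ is small. Their theorem was carried over to the Choquard equation in
\cite{GSYZ}, to a cubic system in $\R^4$ in \cite{LL}, and to \eqref{sys} by Gao, Liu,
Moroz and Yang \cite{GLMY}. Chen, Guo and Li \cite{CGL} added small constants
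$\lambda_j\ge0$, not both zero, to the potentials in \eqref{sys}. For that problem
they found one positive solution, and a second one under the smallness condition of
\cite{GLMY}.

Infinitely many positive solutions have been constructed by finite dimensional
reduction, for potentials with a rotational symmetry and a suitable critical point.
See \cite{CWY,PWY} for the local equation, \cite{GMYZ} for the Hartree equation and
\cite{YGRY} for the system in $\R^6$. Without symmetry or smallness, the closest
result is a recent theorem of Chen and Ma \cite{CM}. Building on Bahri--Coron
\cite{BaC} and Bahri--Brezis \cite{BB}, they prove that the local scalar critical
equation on a closed manifold has at least one positive solution for every smooth
potential with coercive linear part.

Before stating our results we fix some constants. Let $2^*=\frac{2N}{N-2}$,
$p=\frac N{N-2}$, let $S$ be the best Sobolev constant, and put
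$D(f,g)=\iint f(x)g(y)|x-y|^{-4}dxdy$. The sharp Hardy-Littlewood-Sobolev inequality
\cite[Theorem 4.3]{LiLo} reads
\begin{equation}\label{hls}
|D(f,g)|\le C(N,4)|f|_p|g|_p .
\end{equation}
Set $S_{H,L}=S/\sqrt{C(N,4)}$ and
$$
U_{\delta,z}(x)=C_N\Big(\frac{\delta}{\delta^2+|x-z|^2}\Big)^{\frac{N-2}2},
\qquad\delta>0,\ z\in\R^N,
$$
where $C_N$ is chosen so that $\int|\nabla U_{\delta,z}|^2=1$. These functions are
extremal for both inequalities:
$S|U_{\delta,z}|_{2^*}^2=S_{H,L}^2D(U_{\delta,z}^2,U_{\delta,z}^2)=1$. Let
$$
k_0=\frac{\beta-\alpha_2}{\beta^2-\alpha_1\alpha_2},\quad
l_0=\frac{\beta-\alpha_1}{\beta^2-\alpha_1\alpha_2},\quad
\theta_1=\frac{k_0}{k_0+l_0},\quad\theta_2=\frac{l_0}{k_0+l_0},\quad
c_\infty=\frac{k_0+l_0}4S_{H,L}^2 .
$$
The energy of \eqref{sys} is
$$
\cJ(u,v)=\frac12\int_{\R^N}\big(|\nabla u|^2+|\nabla v|^2+V_1u^2+V_2v^2\big)
-\frac14\big(\alpha_1D(u^2,u^2)+2\beta D(u^2,v^2)+\alpha_2D(v^2,v^2)\big).
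$$
We shall use the following classification \cite[Theorem 1.2 and Corollary 3.5]{GLMY}.

\begin{Prop}\label{class}
If $V_1=V_2=0$, every positive classical solution of \eqref{sys} in $H$ equals
$S_{H,L}(\sqrt{k_0}\,U_{\delta,z},\sqrt{l_0}\,U_{\delta,z})$ for some $\delta,z$. Its
energy is $c_\infty$.
\end{Prop}

The main theorem of \cite{GLMY} gives one positive solution if, in addition to
\eqref{hyp}, the potentials are locally bounded and
\begin{equation}\label{old}
0<\frac{\theta_1|V_1|_{N/2}+\theta_2|V_2|_{N/2}}{S}
<\min\Big\{\frac1{\sqrt{\alpha_1(k_0+l_0)}},\frac1{\sqrt{\alpha_2(k_0+l_0)}},\sqrt2\Big\}-1 .
\end{equation}
Our main result needs no upper bound on the potentials.

\begin{thm}\label{main}
Assume \eqref{hyp}, and assume that for some ball $B\subset\R^N$ and some $\nu>0$
\begin{equation}\label{ball}
V_1+V_2\ge\nu\quad\mbox{a.e. in }B .
\end{equation}
Then \eqref{sys} has infinitely many positive solutions. More precisely, there are
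positive solutions $(u_n,v_n)$ and integers $j_n\ge1$ such that
$$
\cJ(u_n,v_n)=(j_n+\eps_n)c_\infty,\qquad 1>\eps_1>\eps_2>\cdots,\qquad\eps_n\to0,
$$
and no subsequence of $\{(u_n,v_n)\}$ converges in $H$.
\end{thm}

For continuous, or lower semicontinuous, potentials \eqref{ball} means
$V_1+V_2\not\equiv0$. One of the two potentials may vanish identically.

\begin{cor}\label{scalar}
Let $N\ge5$ and let $0\le V\in L^{N/2}(\R^N)$ be bounded away from zero on some ball.
Then $-\Delta u+Vu=(|x|^{-4}\ast u^2)u$ has infinitely many positive solutions in
$D^{1,2}(\R^N)$.
\end{cor}

A discontinuous potential can satisfy \eqref{old} and violate \eqref{ball}. Such
potentials are covered by our second theorem. Put
$$
\bar V=\theta_1V_1+\theta_2V_2,\qquad
\Gamma^*=\sup_{\delta,z}\int_{\R^N}\bar VU_{\delta,z}^2\le S^{-1}|\bar V|_{N/2}.
$$

\begin{thm}\label{second}
Assume \eqref{hyp}, $0<\Gamma^*<\sqrt2-1$, and
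\begin{equation}\label{diff}
|(V_2-V_1)^+|_{N/2}<\Big(\frac\beta{\alpha_1}-1\Big)S,\qquad
|(V_1-V_2)^+|_{N/2}<\Big(\frac\beta{\alpha_2}-1\Big)S .
\end{equation}
Then \eqref{sys} has a positive solution with
$c_\infty<\cJ(u,v)\le(1+\Gamma^*)^2c_\infty$.
\end{thm}

Theorem~\ref{second} contains \cite[Theorem 1.3]{GLMY}. Indeed,
$[\alpha_1(k_0+l_0)]^{-1}=1+\theta_2(\beta/\alpha_1-1)$, so \eqref{old} gives
$|V_2|_{N/2}<\frac12(\beta/\alpha_1-1)S$, and symmetrically for $V_1$. It also gives
$(1+\Gamma^*)^2c_\infty<\min\{S_{H,L}^2/4\alpha_1,S_{H,L}^2/4\alpha_2,2c_\infty\}$.

Theorem~\ref{main} is proved by working just above the energy of $k$ bubbles, where
$k$ is a large power of two. The topological scheme is the one of Chen and Ma
\cite{CM}. Atomic measures carried by the curves of a sweepout are paired modulo two
with a compact family of configurations, and equality of the local masses keeps the
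energy above the $k$-bubble level. The binary tree configurations that we use are
classical in Borsuk--Ulam type theorems; see \cite{Gr,KHA}. Three further difficulties
have to be overcome here.

First, a potential in $L^{N/2}$ is neither smooth nor bounded after stereographic
projection, and its effect along a fixed curve need not be small. We let the curves
depend on the concentration scale and choose them by a random walk. The lower bound
is obtained by localization, without an expansion of the energy.

Second, \eqref{sys} has semitrivial bubbles, and it may have semitrivial solutions.
In \cite{GLMY} both are excluded by an energy bound, which is useless at high levels.
We deform in the convex set of densities $(u^2,v^2)$. This yields Palais-Smale
sequences satisfying an extra spectral inequality. The inequality rules out
semitrivial bubbles and leaves only finitely many semitrivial energy levels.

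Third, compactness fails at the levels we reach. We show that these levels approach
$c_\infty\Z$ from above without meeting it. Bubbling changes the energy only by
multiples of $c_\infty$, so the weak limits have infinitely many different energies.

\begin{Rem}
{\rm We do not prove that the energies in Theorem~\ref{main} are unbounded. We also
leave open the existence question for large discontinuous potentials which violate
\eqref{ball}.}
\end{Rem}

The following notation is used.
\begin{itemize}
\item $|\cdot|_q$ and $|\cdot|_{q,A}$ are the norms of $L^q(\R^N)$ and $L^q(A)$, and
$\|u\|=|\nabla u|_2$.
\item For $\bu=(u,v)\in H$ we put $\|\bu\|^2=\|u\|^2+\|v\|^2$ and
$\|\bu\|_V^2=\|\bu\|^2+\int(V_1u^2+V_2v^2)$. Products of pairs are taken
componentwise; thus $\bu^2=(u^2,v^2)$.
\item $[x]$ is the Dirac mass at $x$, and $\T=\R/\Z$.
\item $c$ and $C$ are positive constants which may change from line to line.
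\end{itemize}

Section 2 contains the deformation lemma, and Section 3 the compactness results.
The upper and lower energy estimates are proved in Sections 4 and 5. They are
combined in Section 6.

\section{Preliminaries}

We recall four standard facts. If $u_n\rightharpoonup u$ in $D^{1,2}(\R^N)$, then
\begin{equation}\label{weak}
u_n^2\rightharpoonup u^2\ \mbox{ in }L^p,\qquad
u_n\varphi\to u\varphi\ \mbox{ in }L^p\ \mbox{ for each }\varphi\in L^{2^*};
\end{equation}
in particular $\int au_n^2\to\int au^2$ for $a\in L^{N/2}$. The form $D$ is positive
definite on $L^p$, so
\begin{equation}\label{posdef}
f_n\rightharpoonup f\mbox{ in }L^p\ \mbox{ and }\ D(f_n,f_n)\to0
\quad\Longrightarrow\quad f=0 .
\end{equation}
One has $|\nabla\sqrt{u^2+v^2}|^2\le|\nabla u|^2+|\nabla v|^2$
\cite[Theorem 7.8]{LiLo}. Finally, Bianchi and Egnell \cite{BE} proved that, for a
constant $c_{BE}>0$ depending only on $N$,
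\begin{equation}\label{be}
\|w\|^2-S|w|_{2^*}^2\ge c_{BE}\inf_{t\in\R,\,\delta>0,\,z\in\R^N}\|w-tU_{\delta,z}\|^2,
\qquad w\in D^{1,2}(\R^N).
\end{equation}

\begin{lem}\label{reg}
Each component of a nonnegative solution of \eqref{sys} is either zero or positive
a.e. If $V_1,V_2\in L^\infty_{\rm loc}$, it is $C^1$ and either zero or positive
everywhere. If $V_1=V_2=0$, it is $C^2$.
\end{lem}

\begin{proof}[\bf Proof.]
We have $-\Delta u+V_1u\ge0$ with $V_1,\Delta u\in L^1_{\rm loc}$. By the strong
maximum principle for such potentials \cite{BP}, $u$ cannot vanish on a set of
positive measure unless $u=0$. The same holds for $v$. The Hartree potentials
$|x|^{-4}\ast u^2$ and $|x|^{-4}\ast v^2$ lie in $L^{N/2}$, so
$u,v\in L^q_{\rm loc}$ for all $q<\infty$ by \cite{BK}. Hence the Hartree potentials
are locally bounded. If the $V_i$ are locally bounded, then $u,v\in C^1$ and the
Harnack inequality applies. The Hartree potentials are then $C^1$, and Schauder
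theory gives the last assertion.
\end{proof}

For $\rho,\rho'\in L^p\times L^p$ define
$$
\cD(\rho,\rho')=\alpha_1D(\rho_1,\rho_1')+\alpha_2D(\rho_2,\rho_2')
+\beta D(\rho_1,\rho_2')+\beta D(\rho_2,\rho_1').
$$
Then $\cJ(\bu)=\frac12\|\bu\|_V^2-\frac14\cD(\bu^2,\bu^2)$ and
$\cJ'(\bu)\bp=\langle\bu,\bp\rangle_V-\cD(\bu^2,\bu\bp)$. Writing
$f_\rho=\theta_2\rho_1-\theta_1\rho_2$ and comparing coefficients, we find
\begin{equation}\label{split}
\cD(\rho,\rho')=\frac{D(\rho_1+\rho_2,\rho_1'+\rho_2')}{k_0+l_0}
-(2\beta-\alpha_1-\alpha_2)D(f_\rho,f_{\rho'}).
\end{equation}
We work in the set
$$
\cK=\{\bu^2:\ \bu\in H,\ \|\bu\|_V\le1\},
$$
with the norm topology of $L^p\times L^p$. It is bounded, and it is convex by the
gradient inequality above. On $\cK$ we consider
$$
F(\rho)=4c_\infty\cD(\rho,\rho),\qquad E(\rho)=1/F(\rho)\in(0,\infty].
$$
If $\rho=(u^2,v^2)\in\cK$ and $w=\sqrt{u^2+v^2}$, then \eqref{split} and \eqref{hls}
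give
\begin{equation}\label{chain}
F(\rho)+c\,D(f_\rho,f_\rho)=S_{H,L}^2D(w^2,w^2)\le S^2|w|_{2^*}^4\le\|w\|^4
\le\Big(1-\int(V_1u^2+V_2v^2)\Big)^2,
\end{equation}
where $c=4c_\infty(2\beta-\alpha_1-\alpha_2)>0$. So $E\ge1$. A nonzero solution $\bu$
has $\cJ(\bu)=c_\infty E(\bu^2/\|\bu\|_V^2)$, and therefore $\cJ(\bu)\ge c_\infty$.

We call $\bu\in H$ \emph{admissible} if its components are nonnegative and
\begin{equation}\label{adm}
\cD(\bu^2,\bp^2)\le\|\bp\|_V^2\qquad\mbox{for all }\bp\in H.
\end{equation}
In other words, the two Schr\"odinger operators obtained by freezing the Hartree
potentials of $\bu$ are nonnegative. An \emph{admissible $(PS)_d$ sequence} is a
sequence of admissible $\bu_n$ with $\cJ(\bu_n)\to d$ and $\cJ'(\bu_n)\to0$.

\begin{lem}\label{deform}
Let $0<a<a'<b$, and suppose that there is no admissible $(PS)_d$ sequence with
$ac_\infty\le d\le bc_\infty$. Then there is a continuous map
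$\Theta:\{E\le b\}\to\{E\le a'\}$ such that $E\circ\Theta\le E$, and
$\Theta(\rho)=\rho$ whenever $E(\rho)\le a$.
\end{lem}

\begin{proof}[\bf Proof.]
Let $g(\rho)=\sup_{\rho'\in\cK}\cD(\rho,\rho'-\rho)\ge0$ and $X=\{a\le E\le b\}$. We
claim that $\inf_Xg>0$. Otherwise there are $\rho_n\in X$ with $g(\rho_n)\to0$ and
$E(\rho_n)\to e\in[a,b]$. Put
$$
\lambda_n=\sup_{\rho'\in\cK}\cD(\rho_n,\rho')\to(4c_\infty e)^{-1},\qquad
\bu_n=\sqrt{\rho_n/\lambda_n}.
$$
Then $\bu_n$ is admissible. The quadratic form
$q_n(\bp)=\|\bp\|_V^2-\cD(\bu_n^2,\bp^2)$ satisfies $0\le q_n(\bp)\le\|\bp\|_V^2$ and
$q_n(\bu_n)\le\lambda_n^{-2}g(\rho_n)\to0$. The Cauchy--Schwarz inequality for $q_n$
gives $|\cJ'(\bu_n)\bp|\le q_n(\bu_n)^{1/2}\|\bp\|_V$. Moreover
$\cJ(\bu_n)=\frac12q_n(\bu_n)+\frac14\lambda_n^{-2}\cD(\rho_n,\rho_n)\to ec_\infty$.
This contradicts the hypothesis.

Fix $0<g_0<\inf_Xg$. For each $\rho\in X$ there is $\rho'\in\cK$ with
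$\cD(\rho,\rho'-\rho)>g_0$, and the same $\rho'$ works in a neighbourhood of $\rho$.
Since $\cK$ is convex, a partition of unity gives a continuous $Y:X\to\cK$ with
$\cD(\rho,Y(\rho)-\rho)\ge g_0$. Since $\cK$ is bounded, there is $t_0\in(0,1]$ with
$$
F\big(\rho+t(Y(\rho)-\rho)\big)\ge F(\rho)+4c_\infty g_0t,\qquad
\rho\in X,\ 0\le t\le t_0 .
$$
Let $\chi:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,a]$ and to $1$ on
$[a',\infty)$. The map $\rho\mapsto\rho+t_0\chi(E(\rho))(Y(\rho)-\rho)$, extended by
the identity to $\{E\le a\}$, sends $\{E\le b\}$ continuously into itself. A
sufficiently high iterate of it is the required $\Theta$.
\end{proof}

\section{A global compactness lemma for admissible sequences}

The next lemma is a variant of Struwe's theorem \cite{St} and of
\cite[Lemma 4.2]{GLMY}. Its point is that all bubbles have the same energy.

\begin{lem}\label{compact}
Let $\bu_n=(u_n,v_n)$ be an admissible $(PS)_d$ sequence. Along a subsequence,
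$\bu_n$ converges weakly to an admissible solution $\bu^0$ of \eqref{sys}, possibly
zero, and
$$
d=\cJ(\bu^0)+jc_\infty\qquad\mbox{for some integer }j\ge0 .
$$
If $v_n=0$ for all $n$, or $u_n=0$ for all $n$, the convergence is strong.
\end{lem}

\begin{proof}[\bf Proof.]
The sequence is bounded, and both $\|\bu_n\|_V^2$ and $\cD(\bu_n^2,\bu_n^2)$ tend to
$4d$. By \eqref{weak}, a weak limit $\bu^0$ is an admissible solution.

A \emph{rescaling} is a map $\bu\mapsto\delta^{-\frac{N-2}2}\bu((\cdot-z)/\delta)$.
Rescalings preserve $\|\cdot\|$ and $\cD(\bu^2,\bp\bq)$. We call two sequences of
rescalings $T_n,T_n'$ orthogonal if $T_n^{-1}T_n'\bp\rightharpoonup0$ for all $\bp$.
If they are not orthogonal, a subsequence of $T_n^{-1}T_n'$ converges strongly to a
rescaling.

Suppose that $T_n$ is orthogonal to the identity and
$T_n^{-1}\bu_n\rightharpoonup\bu=(u,v)\ne0$. We test the equation and \eqref{adm}
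with $T_n\bp$. The terms containing $V_i$ tend to zero by \eqref{weak}. Thus $\bu$ is
an admissible solution of the system with $V_1=V_2=0$. If $v=0$, then \eqref{adm}
with $\bp=(0,u)$ gives $\beta D(u^2,u^2)\le\|u\|^2=\alpha_1D(u^2,u^2)$, which is
impossible. Likewise $u\ne0$. By Lemma~\ref{reg} and Proposition~\ref{class},
\begin{equation}\label{quant}
\|\bu\|^2=\cD(\bu^2,\bu^2)=4c_\infty .
\end{equation}

Let $T_n^0$ be the identity. Suppose that we have found mutually orthogonal
$T_n^0,\dots,T_n^j$ with $(T_n^i)^{-1}\bu_n\rightharpoonup\bu^i$, and $\bu^i\neq0$ for
$i\ge1$. Put $\br_n=\bu_n-\sum_{i\le j}T_n^i\bu^i$. Then
$(T_n^i)^{-1}\br_n\rightharpoonup0$ for $i\le j$, and
$\|\bu_n\|^2=\sum_i\|\bu^i\|^2+\|\br_n\|^2+o(1)$. A bounded sequence in $D^{1,2}$
whose rescalings all tend weakly to zero tends to zero in $L^{2^*}$ \cite{So}. So if
$\br_n\not\to0$ in $L^{2^*}$, then along a subsequence
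$(T_n^{j+1})^{-1}\br_n\rightharpoonup\bu^{j+1}\ne0$ for some $T_n^{j+1}$. This
sequence of rescalings must be orthogonal to the previous ones. Hence also
$(T_n^{j+1})^{-1}\bu_n\rightharpoonup\bu^{j+1}$.

By \eqref{quant} the process stops at some $j$, and then $\br_n\to0$ in $L^{2^*}$.
The mixed terms in $\cD(\bu_n^2,\bu_n^2)$ tend to zero by orthogonality and
\eqref{weak}. Therefore
$$
4d=\sum_{i=0}^j\cD\big((\bu^i)^2,(\bu^i)^2\big)=4\cJ(\bu^0)+4jc_\infty .
$$
If one component of $\bu_n$ vanishes for all $n$, then $j=0$, because both components
of $\bu^1$ would be nonzero. In that case $\|\bu_n\|_V^2\to4d=\|\bu^0\|_V^2$.
\end{proof}

The following use of analyticity is classical; compare \cite{FNSS}.

\begin{lem}\label{loj}
If $\bu_n\to\bu$ in $H$ and $\cJ'(\bu_n)=0$, then $\cJ(\bu_n)=\cJ(\bu)$ for large $n$.
\end{lem}

\begin{proof}[\bf Proof.]
The functional $\cJ$ is a continuous polynomial on $H$, and
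$$
\cJ''(\bu)(\bp,\bq)=\langle\bp,\bq\rangle_V-\cD(\bu^2,\bp\bq)-2\cD(\bu\bp,\bu\bq).
$$
By \eqref{weak}, the last two terms tend to zero when $\bp\rightharpoonup0$ and $\bq$
stays bounded. So $\cJ''(\bu)$ is a compact perturbation of the identity. The
Lyapunov--Schmidt reduction, with the analytic implicit function theorem, gives a real
analytic function $\phi$ near the origin of the finite dimensional space
$\ker\cJ''(\bu)$. Its critical points correspond to those of $\cJ$ near $\bu$, with
the same values. By the \L ojasiewicz inequality \cite{Lo},
$|\phi-\phi(0)|^{\vartheta}\le C|\nabla\phi|$ near $0$ for some $\vartheta\in(0,1)$.
Hence all these values equal $\phi(0)$.
\end{proof}

\begin{cor}\label{semi}
If $(u,0)\ne0$ is an admissible solution, then
\begin{equation}\label{semiineq}
\Big(\frac\beta{\alpha_1}-1\Big)\|u\|^2\le\int_{\R^N}(V_2-V_1)u^2,
\end{equation}
and the symmetric inequality holds for $(0,v)$. The functional $\cJ$ takes only
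finitely many values on the set of admissible solutions with a vanishing component.
\end{cor}

\begin{proof}[\bf Proof.]
The equation gives $\alpha_1D(u^2,u^2)=\|u\|^2+\int V_1u^2$. Inequality \eqref{adm}
with $\bp=(0,u)$ gives $\beta D(u^2,u^2)\le\|u\|^2+\int V_2u^2$. These imply
\eqref{semiineq}.

Suppose that $(u_n,0)\ne0$ are admissible solutions with pairwise distinct energies.
We may assume that $\hat u_n=u_n/\|u_n\|\rightharpoonup\hat u$. By \eqref{semiineq}
and \eqref{weak}, $\hat u\ne0$. Taking $\bp=(0,\hat u)$ in \eqref{adm}, we get
$$
\beta\|u_n\|^2D(\hat u_n^2,\hat u^2)\le\|(0,\hat u)\|_V^2 .
$$
Since $D(\hat u_n^2,\hat u^2)\to D(\hat u^2,\hat u^2)>0$, the sequence $u_n$ is
bounded. By Lemma~\ref{compact} a subsequence converges strongly, which contradicts
Lemma~\ref{loj}. Solutions $(0,v)$ are treated in the same way.
\end{proof}

\section{Upper estimates along closed curves}

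Let $\Sigma:\R^N\to\Sp^N\subset\R^{N+1}$ be the inverse stereographic projection. For
$\xi,\eta\in\Sp^N$ and $0<\mu\le1$ put
$$
P_\mu(\xi,\eta)=\frac{\mu}{\mu^2+(1-\mu^2)|\xi-\eta|^2/4},\qquad
W_{\xi,\mu}(x)=P_\mu(\xi,\Sigma(x))^{\frac{N-2}2}U_{1,0}(x).
$$
Then $W_{\Sigma(0),\mu}=U_{\mu,0}$ and $W_{\xi,1}=U_{1,0}$. By conformal invariance,
the $W_{\xi,\mu}$ are exactly the functions $U_{\delta,z}$. The image of the measure
$W_{\xi,\mu}^{2^*}dx$ under $\Sigma$ is a fixed multiple of $P_\mu(\xi,\eta)^Nd\eta$,
and it concentrates at $\xi$ as $\mu\to0$, uniformly in $\xi$. Define
$$
\Gamma_\mu(\xi)=\int_{\R^N}\bar VW_{\xi,\mu}^2,\qquad
\gamma(\mu)=\max_{\Sp^N}\Gamma_\mu\le\Gamma^* .
$$

\begin{lem}\label{gamma}
$(i)$ We have $W_{\xi,\mu}^2\le e^{(N-2)|\xi-\xi'|/(2\mu)}W_{\xi',\mu}^2$. If
$\frac12\le\mu/\mu'\le2$, then $W_{\xi,\mu}^2\le2^{N-2}W_{\xi,\mu'}^2$. The same
inequalities hold for $\Gamma$.

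\noindent$(ii)$ $\gamma(\mu)\to0$ as $\mu\to0$.

\noindent$(iii)$ $\|\Gamma_\mu\|_{L^{N/2}(\Sp^N)}\le C\mu^2|\bar V|_{N/2}$.
\end{lem}

\begin{proof}[\bf Proof.]
The derivative of $r\mapsto\log(\mu^2+(1-\mu^2)r^2/4)$ lies in $[0,1/(2\mu)]$ for
$r\ge0$. Also $|\mu\,\partial_\mu\log P_\mu|\le1$. This proves $(i)$. Part $(ii)$
follows from \eqref{weak}, since $W_{\xi_n,\mu_n}\rightharpoonup0$ when $\mu_n\to0$.

For $(iii)$, define $h$ by $h(\Sigma(x))=\frac14(1+|x|^2)^2\bar V(x)$. Then
$\|h\|_{L^{N/2}(\Sp^N)}=|\bar V|_{N/2}$ and
$\Gamma_\mu(\xi)=c\int P_\mu(\xi,\eta)^{N-2}h(\eta)d\eta$. Since
$P_\mu\le\min\{\mu^{-1},4\mu|\xi-\eta|^{-2}\}$ and $N\ge5$, we have
$\int P_\mu^{N-2}d\eta\le C\mu^2$. Schur's test completes the proof.
\end{proof}

For a probability measure $\sigma=\sum_it_i[\xi_i]$ on $\Sp^N$ we add densities
rather than functions:
$$
w^2=\sum_it_iW_{\xi_i,\mu}^2,\qquad
R(\sigma,\mu)=\frac{(\theta_1w^2,\theta_2w^2)}{1+\sum_it_i\Gamma_\mu(\xi_i)} .
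$$
As $\|w\|\le1$, we have $R(\sigma,\mu)\in\cK$. By \eqref{split},
\begin{equation}\label{ER}
E(R(\sigma,\mu))=\frac{\big(\sum_it_i(1+\Gamma_\mu(\xi_i))\big)^2}
{\sum_{i,i'}t_it_{i'}D_{ii'}},\qquad
D_{ii'}=S_{H,L}^2D(W_{\xi_i,\mu}^2,W_{\xi_{i'},\mu}^2).
\end{equation}

\begin{lem}\label{upper}
If $\sigma$ has at most $j$ atoms, then
\begin{equation}\label{crude}
E(R(\sigma,\mu))\le\min\{j,e^{(N-2)/\mu}\}\,(1+\gamma(\mu))^2 .
\end{equation}
If in addition $\sigma$ is carried by a curve $\Psi:\T\to\Sp^N$ with Lipschitz
constant at most $L\ge1$, then
\begin{equation}\label{fine}
E(R(\sigma,\mu))\le j+\frac C\mu\int_\T\Gamma_\mu(\Psi(t))\,dt,
\end{equation}
where $C$ depends only on $N$, $L$ and $\Gamma^*$.
\end{lem}

\begin{proof}[\bf Proof.]
We have $D_{ii}=1$ and, by Lemma~\ref{gamma},
$D_{ii'}\ge e^{-(N-2)|\xi_i-\xi_{i'}|/(2\mu)}$. Thus \eqref{crude} follows from
\eqref{ER}.

Cut $\T$ into $n=\lceil NL/\mu\rceil$ equal arcs $I_l$. Each $\Psi(I_l)$ has diameter
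at most $\mu/N$. Hence
$g_l:=\sup_{I_l}\Gamma_\mu\circ\Psi\le2n\int_{I_l}\Gamma_\mu\circ\Psi$, and
$D_{ii'}\ge\frac12$ for two atoms in the same $\Psi(I_l)$. Assign every atom to one
arc whose image contains it. For an arc which receives $n_l\ge1$ atoms of total mass
$s_l$, put $\kappa_l=\min\{n_l,2\}$. Summing over these arcs, we see that the
denominator in \eqref{ER} is at least $\sum s_l^2/\kappa_l$ and that the numerator is
at most $(\sum s_l(1+g_l))^2$. By the Cauchy--Schwarz inequality,
$$
E(R(\sigma,\mu))\le\sum\kappa_l(1+g_l)^2\le j+2(2+\Gamma^*)\sum g_l ,
$$
which gives \eqref{fine}.
\end{proof}

We need a family of curves which covers the sphere and makes the last term of
\eqref{fine} small. The problem is reminiscent of Guth's width-volume inequality
\cite{Gu}. We solve it by a moment computation in the style of Khas'minskii
\cite{Kh}.

\begin{lem}\label{walk}
Let $q=\frac{2N+1}4$, $n\ge2$, $G=(\Z/n\Z)^{N-1}$, and let
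$a:G\times\{0,\dots,n-1\}\to[0,\infty)$. There are $X_0=0,X_1,\dots,X_{n-1}$ in
$\Z^{N-1}$, with $X_{l+1}-X_l\in\{0,1\}^{N-1}$, such that
$$
\max_{y\in G}\sum_{l=0}^{n-1}a(y+X_l,l)\le C\|a\|_{\ell^q},
$$
where $C$ depends only on $N$.
\end{lem}

\begin{proof}[\bf Proof.]
Choose the increments independently and uniformly in $\{0,1\}^{N-1}$. For $0\le s<n$
let $g(\cdot,s)$ be the law of $X_s$ in $G$. Extend $g$ and $a$ by zero to
$G\times\Z$. The law $g(\cdot,s)$ is a product of binomial laws, and there is no
wrapping because $s<n$. So $g(\cdot,s)\le C(1+s)^{-(N-1)/2}$, and
$$
\|g\|_{\ell^r}^r\le C\sum_{s\ge0}(1+s)^{-(N-1)(r-1)/2}.
$$
The sum is finite if $1-\frac1r>\frac2{N+1}$. Since $\frac2{N+1}<\frac1q<1$, we can
fix an integer $m=m(N)$ so large that the number $r$ defined by
$$
1-\frac1r=\frac{m/q-1}{m-1}
$$
satisfies $\frac2{N+1}<1-\frac1r<\frac1q$.

Define $b_1=a$ and $b_{i+1}(y,l)=a(y,l)\sum_{y',s}g(y',s)b_i(y+y',l+s)$. Let
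$\frac1{q_i}=\frac1q+(i-1)(\frac1q+\frac1r-1)$. These numbers increase from
$1/q_1=1/q$ to $1/q_m=1$. The inequalities of Young and H\"older give
$\|b_{i+1}\|_{\ell^{q_{i+1}}}\le\|a\|_{\ell^q}\|g\|_{\ell^r}\|b_i\|_{\ell^{q_i}}$. By
independence of the increments,
$$
\mathbb E\sum_{y\in G}\Big(\sum_la(y+X_l,l)\Big)^m
\le m!\sum_{y\in G}\ \sum_{l_1\le\dots\le l_m}\mathbb E\prod_{i=1}^ma(y+X_{l_i},l_i)
=m!\,\|b_m\|_{\ell^1}\le C\|a\|_{\ell^q}^m .
$$
Some realization of the walk therefore has the required property.
\end{proof}

Write the points of $\T^N$ as $(y,t)\in\T^{N-1}\times\T$. Let $B$ be the ball in
\eqref{ball}, and let $B'$ be a small ball in $(0,1)^N\subset\T^N$. Fix a continuous
map $\Phi_*:\T^N\to\Sp^N$ such that
\begin{equation}\label{Phistar}
\Phi_*^{-1}(\Sigma(B))=B',\qquad
\Sigma^{-1}\circ\Phi_*:B'\to B\ \mbox{ is a dilation followed by a translation.}
\end{equation}
To obtain one, stretch an annulus around $B'$ radially onto $\R^N\setminus B$, and
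send the rest of the torus to the pole.

\begin{lem}\label{sweep}
There are maps $\Psi_\mu:\T^N\to\Sp^N$, $0<\mu\le1$, jointly continuous in
$(\mu,y,t)$, homotopic to $\Phi_*$ and uniformly Lipschitz in $t$, such that
$$
\lim_{\mu\to0}\ \sup_{y\in\T^{N-1}}\frac1\mu\int_\T\Gamma_\mu(\Psi_\mu(y,t))\,dt=0 .
$$
\end{lem}

\begin{proof}[\bf Proof.]
Take a fine triangulation of $\T^N$ by affine simplices. Move the images of the
vertices under $\Phi_*$ slightly, so that any $N+1$ of them are linearly independent.
Extend affinely and project radially to $\Sp^N$. The resulting map $\Phi$ is homotopic
to $\Phi_*$ and bi-Lipschitz on every simplex. By Lemma~\ref{gamma}, the function
$b_\mu=\Gamma_\mu\circ\Phi$ satisfies
\begin{equation}\label{bmu}
b_\mu(x)\le e^{C|x-x'|/\mu}b_\mu(x'),\qquad\int_{\T^N}b_\mu^{N/2}\le C\mu^N .
\end{equation}

For $j\ge1$ let $n=2^j$, $\mu_j=1/n$, and
$a(y,l)=b_{\mu_j}(y/n,l/n)+b_{\mu_j}(y/n,-l/n)$. By \eqref{bmu},
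$\|a\|_{\ell^{N/2}}\le C$. Also $\|a\|_{\ell^\infty}\le2\gamma(\mu_j)$. Hence
$\|a\|_{\ell^q}\le C\gamma(\mu_j)^{1/(2N+1)}$. Take $X_l$ from Lemma~\ref{walk}, and
let $\psi_j:[0,\frac12]\to\R^{N-1}$ be the piecewise linear map with
$\psi_j(l/n)=X_l/n$. Its Lipschitz constant is at most $\sqrt N$. Using \eqref{bmu}
again, we obtain
\begin{equation}\label{dyadic}
\sup_{y\in\T^{N-1}}\frac1{\mu_j}\int_{-1/2}^{1/2}b_{\mu_j}(y+\psi_j(|t|),t)\,dt
\le C\gamma(\mu_j)^{\frac1{2N+1}} .
\end{equation}

For $\mu\in[\mu_{j+1},\mu_j]$ put $s=1-\mu/\mu_j\in[0,\frac12]$. Let $\psi^\mu$ equal
$\psi_{j+1}$ on $[0,s]$ and $\psi_j+\psi_{j+1}(s)-\psi_j(s)$ on $[s,\frac12]$. For
$\mu\ge\frac12$ let $\psi^\mu=\psi_1$. Define
$$
\Psi_\mu(y,t)=\Phi(y+\psi^\mu(|t|),t),\qquad|t|\le\tfrac12 .
$$
These maps are jointly continuous and uniformly Lipschitz. Shrinking $\psi^\mu$ to
zero shows that they are homotopic to $\Phi$. For $\mu\in[\mu_{j+1},\mu_j]$, each
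curve $\Psi_\mu(y,\cdot)$ is made of a part of a curve of level $j$ and a part of a
curve of level $j+1$. Since \eqref{dyadic} is uniform in $y$, the conclusion follows
from Lemma~\ref{gamma}$(i)$ and $(ii)$.
\end{proof}

\begin{Prop}\label{family}
For every $\eps\in(0,1)$ there is $k(\eps)\ge2$ with the following property. For each
$k\ge k(\eps)$ there is a continuous family $\Phi_\mu:\T^N\to\Sp^N$, $0<\mu\le1$, with
$\Phi_\mu=\Phi_*$ for small $\mu$, such that every probability measure $\sigma$ with
at most $k$ atoms on a curve $\Phi_\mu(\{y\}\times\T)$ satisfies
$$
E(R(\sigma,\mu))\le k+\eps .
$$
Moreover $E(R(\sigma,\mu))<k$ if $\mu=1$ or if $\sigma$ has fewer than $k$ atoms.
\end{Prop}

\begin{proof}[\bf Proof.]
By \eqref{fine} and Lemma~\ref{sweep} there is $\mu'\in(0,1)$, independent of $j$,
such that $E(R(\sigma,\mu))\le j+\eps$ whenever $\mu\le\mu'$ and $\sigma$ has at most
$j$ atoms on a curve of $\Psi_\mu$. Choose $k(\eps)>e^{(N-2)/\mu'}(1+\Gamma^*)^2$, and
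let $k\ge k(\eps)$. By \eqref{crude}, $E(R(\sigma,\mu))<k$ for all $\sigma$ if
$\mu\ge\mu'$.

Now choose $\mu''<\mu'$ such that $k(1+\gamma(\mu))^2\le k+\eps$ for $\mu\le\mu''$.
In this range \eqref{crude} gives $E(R(\sigma,\mu))\le j+\eps$ for every $\sigma$ with
$j\le k$ atoms. Put $\Phi_\mu=\Psi_\mu$ for $\mu\ge\mu''$, use a homotopy from
$\Psi_{\mu''}$ to $\Phi_*$ on $[\mu''/2,\mu'']$, and put $\Phi_\mu=\Phi_*$ for smaller
$\mu$.
\end{proof}

\section{A lower estimate near balanced configurations}

In this section \eqref{ball} holds with $B=B_{R_0}(x_0)$, and $k=2^h\ge2$ is fixed.
Constants may depend on $k$.

For a manifold $X$, let $\cC_k(X)$ be the set of probability measures supported on
exactly $k$ points of $X$. With the atoms and their weights as local coordinates, it
is a smooth manifold of dimension $k\dim X+k-1$. On the probability measures of
$\R^N$ we use the bounded Lipschitz distance, denoted by $\dist$. It metrizes weak
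convergence.

For a word $\iota\in\{\pm1\}^h$, let $\iota|_l$ be its prefix of length $l$. There are
$k-1$ words $\upsilon$ of length less than $h$. Attach a unit vector
$\omega_\upsilon\in\Sp^{N-1}$ to each of them, and put
$$
a_\iota=x_0+\frac{R_0}2\sum_{l=0}^{h-1}10^{-l}\iota_{l+1}\,\omega_{\iota|_l}\in B,
\qquad\fm_a=\frac1k\sum_\iota[a_\iota].
$$
Let $\cM$ be the set of all these measures. Let $\mathcal L\subset\cC_k(B)$ be the
submanifold of measures whose atoms lie on a common line parallel to the last
coordinate vector $\mathbf e_N$. Its dimension is $2k+N-2$.

\begin{lem}\label{tree}
The set $\cM$ is a compact submanifold of $\cC_k(\R^N)$, without boundary and of
codimension $2k+N-2$. It meets $\mathcal L$ at exactly one point, and does so
transversally.
\end{lem}

\begin{proof}[\bf Proof.]
If the longest common prefix of $\iota\ne\iota'$ has length $l$, then
$\frac89\le10^l|a_\iota-a_{\iota'}|/R_0\le\frac{10}9$. So the points are distinct, and
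the unordered set $\{a_\iota\}$ determines its labelling up to an automorphism of the
binary tree. If $\upsilon$ has length $l$, then
\begin{equation}\label{mean}
R_010^{-l}\omega_\upsilon=\operatorname{mean}\{a_\iota:\iota|_{l+1}=(\upsilon,1)\}
-\operatorname{mean}\{a_\iota:\iota|_{l+1}=(\upsilon,-1)\}.
\end{equation}
Thus $\omega\mapsto a$ embeds $(\Sp^{N-1})^{k-1}$, and $\cM$ is the quotient of the
image by the free relabelling action of the tree automorphisms. Its codimension is
$Nk+k-1-(N-1)(k-1)=2k+N-2$.

By \eqref{mean}, $\fm_a\in\mathcal L$ if and only if $\omega_\upsilon=\pm\mathbf e_N$
for all $\upsilon$. All choices of signs give the same measure. A tangent vector to
$\cM$ at this point has $\dot\omega_\upsilon\perp\mathbf e_N$. If it is also tangent
to $\mathcal L$, all the $\dot a_\iota$ are equal, and \eqref{mean} gives
$\dot\omega=0$. As the dimensions are complementary, the intersection is transversal.
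\end{proof}

From now on we number the atoms $a_1,\dots,a_k$. Fix $r>0$ such that, for all
$\fm_a\in\cM$, the atoms are more than $10r$ apart and $\overline{B_r(a_i)}\subset B$.
Fix $\phi\in C_c^\infty(B_{3r}(0))$ with $0\le\phi\le1$ and $\phi=1$ on $B_{2r}(0)$.

\begin{lem}\label{select}
There are $\tau_0>0$ and a continuous map
$\Pi:\{\dist(\cdot,\cM)\le\tau_0\}\to\cC_k(\R^N)$ with the following properties.

\noindent$(i)$ If $\dist(\fm,\fm_a)\le\tau_0$, then $\fm(B_{r/4}(a_i))\ge\frac1{2k}$
for all $i$.

\noindent$(ii)$ If $\fm$ is supported on at most $k$ points, then $\Pi(\fm)=\fm$.

\noindent$(iii)$ If $\Pi(\fm)=\fm_a\in\cM$, then $\int\phi(x-a_i)\,d\fm$ does not
depend on $i$.
\end{lem}

\begin{proof}[\bf Proof.]
Let $b_\fm(x)=\int y\,\phi(y-x)d\fm(y)\big/\int\phi(y-x)d\fm(y)$. For $\fm=\fm_a$ it
equals $a_i$ on $\overline{B_r(a_i)}$. On this ball $b_\fm$ tends to $a_i$ in $C^1$ as
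$\dist(\fm,\fm_a)\to0$, uniformly in $a$. So, if $\tau_0$ is small and
$\dist(\fm,\fm_a)\le2\tau_0$, then $(i)$ holds and $b_\fm$ is a contraction of
$\overline{B_r(a_i)}$ into $B_{r/4}(a_i)$. Let $x_i$ be its fixed point, and put
$$
\Pi(\fm)=\sum_it_i[x_i],\qquad
t_i=\frac{\int\phi(y-x_i)d\fm}{\sum_j\int\phi(y-x_j)d\fm}.
$$
For small $\tau_0$, two possible choices $a,a'$ satisfy $|a_i-a_i'|<r/4$ after
relabelling, and so they give the same fixed points. Thus $\Pi$ is well defined and
continuous, and $(iii)$ holds. A measure as in $(ii)$ has exactly one atom in each
$B_{r/4}(a_i)$, and this atom is $x_i$.
\end{proof}

For $\rho=(u^2,v^2)\in\cK\setminus\{0\}$, with $u,v\ge0$ and $w=\sqrt{u^2+v^2}$, let
$$
\fm_\rho=|w|_{2^*}^{-2^*}w^{2^*}dx .
$$
This measure depends continuously on $\rho$. We call $\rho$ \emph{balanced} if
$\dist(\fm_\rho,\cM)\le\tau_0$ and $\Pi(\fm_\rho)\in\cM$. The next statement is the
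counterpart, for our system and for rough potentials, of the estimate under equal
local masses in \cite[Section 3]{CM}.

\begin{Prop}\label{barrier}
There are $\tau\in(0,\tau_0]$ and $\eps_*>0$ such that every balanced $\rho$ satisfies
$$
E(\rho)\ge k\ \mbox{ if }\dist(\fm_\rho,\cM)\le\tau,\qquad
E(\rho)\ge k+\eps_*\ \mbox{ if }\dist(\fm_\rho,\cM)=\tau .
$$
\end{Prop}

\begin{proof}[\bf Proof.]
{\bf Step 1. Localization.} Let $\rho$ be balanced, with $\Pi(\fm_\rho)=\fm_a$. For
$0<s<r/2$, let $\vartheta$ be the radial function which equals $\pi/2$ on $B_{2s}(0)$,
vanishes outside $B_r(0)$, and is affine in $\log|x|$ in between. Then
$\kappa:=k|\nabla\vartheta|_N^2\to0$ as $s\to0$. Put $c_0=\min\{1,c_{BE}/4\}$, and fix
$s$ so that
\begin{equation}\label{kappa}
2(k+1)S^{-1}\kappa\le c_0/2 .
\end{equation}
Let $\chi_i=\sin\vartheta(\cdot-a_i)$ for $1\le i\le k$, and
$\chi_0=\cos\sum_i\vartheta(\cdot-a_i)$. Then $\sum_{i\ge0}\chi_i^2=1$. Set
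$$
w_i=\chi_iw,\qquad A=\R^N\setminus\bigcup_iB_s(a_i),\qquad e=|w|_{2^*,A},\qquad
\ell=\int_{\R^N\setminus A}w^2,\qquad\mathcal V=\int(V_1u^2+V_2v^2).
$$
Expanding the gradients and using H\"older's inequality, we get
$$
\sum_{i\ge0}\|w_i\|^2=\|w\|^2+\sum_{i\ge1}\int|\nabla\vartheta(x-a_i)|^2w^2
\le1-\mathcal V+\kappa e^2 .
$$
For $i\ge1$ put $y_i=S|w_i|_{2^*}^2$. The function $w_i$ is nonzero and has compact
support, so the infimum in \eqref{be} for $w_i$ is positive. Choose
$t_i,\delta_i,z_i$ such that $d_i:=\|w_i-t_iU_{\delta_i,z_i}\|$ is at most twice the
least possible value. Put $d_0=\|w_0\|$. Then
\begin{equation}\label{kin}
\sum_{i\ge1}y_i+c_0\sum_{i\ge0}d_i^2+\mathcal V\le1+\kappa e^2 .
\end{equation}
Since $w\le\sum_{i\ge0}w_i$, we also have
\begin{equation}\label{outer}
e^2\le2(k+1)S^{-1}\sum_{i\ge0}d_i^2
+2\Big(\sum_{i\ge1}|t_i|\,|U_{\delta_i,z_i}|_{2^*,A}\Big)^2 .
\end{equation}

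{\bf Step 2. The nonlocal term.} A pair of points $(x,y)$ belongs to at least one of
three classes: both lie in the same ball $B_{2s}(a_i)$; both lie in $A$; one lies
outside $A$ and $|x-y|\ge s$. By \eqref{hls}, the first class contributes at most
$\sum y_i^2$ to $S_{H,L}^2D(w^2,w^2)$, and the second at most $Ce^4$. The third
contributes at most $C\ell(\ell+e^2)$, because $|x|^{-4}$ belongs to
$L^\infty\cap L^{N/2}$ outside $B_s(0)$.

Both $|w_i|_{2^*}^{2^*}$ and $\int\phi(x-a_i)w^{2^*}$ lie between
$\int_{B_s(a_i)}w^{2^*}$ and this number plus $e^{2^*}$. By Lemma~\ref{select}$(iii)$,
$|y_i^p-y_j^p|\le S^pe^{2^*}$, and hence $|y_i-y_j|\le Se^2$. It follows that
\begin{equation}\label{pot}
F(\rho)+c\,D(f_\rho,f_\rho)=S_{H,L}^2D(w^2,w^2)
\le\frac1k\Big(\sum_{i\ge1}y_i\Big)^2+C(e^2+\ell)^2 .
\end{equation}

{\bf Step 3. A quantitative bound.} Let
$\mathcal E=\sum_{i\ge0}d_i^2+\sum_{i\ge1}\delta_i^2>0$. We claim that there is
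$\tau\in(0,\tau_0]$ such that, for balanced $\rho$,
\begin{equation}\label{claim}
\dist(\fm_\rho,\cM)\le\tau\ \mbox{ and }\ F(\rho)\ge\frac1k-\tau
\quad\Longrightarrow\quad F(\rho)\le\frac1k-\tau\mathcal E .
\end{equation}
Suppose that this fails for a sequence $\tau\to0$. We omit the index of the sequence
and pass to subsequences freely. Since $\Pi$ is continuous and is the identity on the
compact set $\cM$, we have $\dist(\fm_\rho,\fm_a)\to0$. As $|w|_{2^*}$ is bounded,
this gives $e\to0$ and $\ell\to0$. From \eqref{kin}, \eqref{pot} and
$|y_i-y_j|\le Se^2$ we deduce
$$
y_i\to1/k,\qquad d_i\to0,\qquad D(f_\rho,f_\rho)\to0 .
$$
The function $w_i\ge0$ concentrates at $a_i$. Therefore $t_i\to k^{-1/2}$,
$\delta_i\to0$ and $z_i-a_i\to0$.

Fix $i$, and let $\tilde u=\delta_i^{(N-2)/2}u(z_i+\delta_i\,\cdot)$, with $\tilde v$
defined in the same way. We may assume that $(\tilde u,\tilde v)$ converges to some
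$(u_*,v_*)$ weakly in $H$ and strongly in $L^2_{\rm loc}$. Since $w=w_i$ on
$B_{2s}(a_i)$, we have $u_*^2+v_*^2=U_{1,0}^2/k$. By scale invariance and
\eqref{posdef}, $\theta_2u_*^2=\theta_1v_*^2$. So both $u_*$ and $v_*$ are positive
multiples of $U_{1,0}$. Now \eqref{ball} yields
$$
\mathcal V\ge\nu\sum_{i\ge1}\int_{B_{\delta_i}(z_i)}\min\{u,v\}^2
\ge c\sum_{i\ge1}\delta_i^2 .
$$
Next, $|U_{\delta_i,z_i}|_{2^*,A}^2\le C\delta_i^{N-2}=o(\delta_i^2)$ and
$|U_{\delta_i,z_i}|_2^2=C\delta_i^2$, because $N\ge5$. Thus $e^2+\ell\le C\mathcal E$.
By \eqref{kappa}, \eqref{kin} and \eqref{outer}, we also have
$\sum y_i\le1-c\mathcal E$. Then \eqref{pot} gives
$$
F(\rho)\le\frac1k(1-c\mathcal E)^2+C\mathcal E^2 ,
$$
with $c,C$ fixed along the sequence and $\mathcal E\to0$. This contradicts
$F(\rho)>\frac1k-\tau\mathcal E$ and proves \eqref{claim}. In particular $E(\rho)\ge k$
for all balanced $\rho$ with $\dist(\fm_\rho,\cM)\le\tau$.

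{\bf Step 4. The gap.} Suppose that a sequence of balanced $\rho$ has
$\dist(\fm_\rho,\cM)=\tau$ and $F(\rho)\to1/k$. By \eqref{claim}, $\mathcal E\to0$.
Since $w=\sum_{i\ge0}\chi_iw_i$, we get
$$
\Big|w-\sum_{i\ge1}t_i\chi_iU_{\delta_i,z_i}\Big|_{2^*}\to0,\qquad\delta_i\to0 .
$$
Here the $t_i$ are bounded, the $\chi_i$ with $i\ge1$ are supported in $B$, and
$|w|_{2^*}$ is bounded below by \eqref{chain}. So a subsequence of $\fm_\rho$ converges
to a probability measure $\fm$ supported on at most $k$ points, and
$\dist(\fm,\cM)=\tau$. But Lemma~\ref{select} gives
$\fm=\Pi(\fm)=\lim\Pi(\fm_\rho)\in\cM$, a contradiction.
\end{proof}

\section{Existence of positive solutions}

\begin{Prop}\label{levels}
Assume \eqref{hyp} and \eqref{ball}. Let $\eps\in(0,1)$, and let $k\ge k(\eps)$ be a
power of two. Then there is an admissible $(PS)_d$ sequence with
$kc_\infty<d\le(k+\eps)c_\infty$.
\end{Prop}

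\begin{proof}[\bf Proof.]
Suppose not. Take $\Phi_\mu$ from Proposition~\ref{family}, and $\tau,\eps_*$ from
Proposition~\ref{barrier}. We may assume that $\eps_*<\eps$. Let $\Theta$ be given by
Lemma~\ref{deform} with $a=k+\eps_*/4$, $a'=k+\eps_*/2$ and $b=k+\eps$.

Let $\overline Z$ be the compact space of pairs $\zeta=(y,\sigma)$, where
$y\in\T^{N-1}$ and $\sigma$ is a probability measure supported on at most $k$ points
of $\T$. Its open subset $Z=\T^{N-1}\times\cC_k(\T)$ is a manifold of dimension
$2k+N-2$. For $\zeta=(y,\sum t_i[s_i])\in\overline Z$ and $0<\mu\le1$ define
$$
\rho(\zeta,\mu)=\Theta\Big(R\Big(\sum_it_i[\Phi_\mu(y,s_i)],\mu\Big)\Big),\qquad
\fm(\zeta,\mu)=\fm_{\rho(\zeta,\mu)} .
$$
These maps are continuous, and
\begin{equation}\label{after}
E(\rho(\zeta,\mu))<k+\eps_*,\qquad
E(\rho(\zeta,\mu))<k\ \mbox{ if }\mu=1\mbox{ or }\zeta\notin Z .
\end{equation}
For small $\mu$ we have $\Phi_\mu=\Phi_*$, and by \eqref{crude} the map $\Theta$ acts
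as the identity in the definition of $\rho(\zeta,\mu)$.

Let $Z_*\subset Z$ be the open set where all the points $(y,s_i)$ lie in $B'$. For
$\zeta\in Z_*$ put
$$
\fm(\zeta,0)=\frac{\sum_it_i^p\,[\Sigma^{-1}\Phi_*(y,s_i)]}{\sum_it_i^p}.
$$
The $k$ bubbles concentrate at distinct points as $\mu\to0$. Hence $\fm$ is continuous
on $\Omega_0=(Z\times(0,1))\cup(Z_*\times\{0\})$. By \eqref{Phistar}, $\fm(\cdot,0)$
is a diffeomorphism of $Z_*$ onto $\mathcal L$. Define
$$
\Omega=\{(\zeta,\mu)\in\Omega_0:\dist(\fm(\zeta,\mu),\cM)<\tau\},\qquad
\mathcal G=\Pi\circ\fm:\Omega\to\cC_k(\R^N).
$$
Then $\Omega$ is a manifold of dimension $2k+N-1$, with boundary
$\Omega\cap\{\mu=0\}$. On the boundary $\mathcal G=\fm(\cdot,0)$, by
Lemma~\ref{select}$(ii)$. By Lemma~\ref{tree}, $\mathcal G|_{\partial\Omega}$ meets
$\cM$ exactly once, and transversally.

We claim that $\mathcal G^{-1}(\cM)$ is compact. Let $(\zeta_n,\mu_n)$ be a sequence in
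this set which converges to $(\zeta,\mu)\in\overline Z\times[0,1]$.

{\bf Case 1.} $\mu>0$. Then $\rho(\zeta,\mu)$ is balanced and
$\dist(\fm(\zeta,\mu),\cM)\le\tau$. Comparing Proposition~\ref{barrier} with
\eqref{after}, we see that $\zeta\in Z$, that $\mu<1$, and that the distance is less
than $\tau$. So $(\zeta,\mu)\in\mathcal G^{-1}(\cM)$.

{\bf Case 2.} $\mu=0$. Write $\zeta=(y,\sigma)$. For $w^2=\sum t_iW_{\xi_i,\mu_n}^2$ we
have $w^{2^*}\le\sum t_iW_{\xi_i,\mu_n}^{2^*}$ and
$|w|_{2^*}^{2^*}\ge k^{1-p}|U_{1,0}|_{2^*}^{2^*}$. Hence $\fm(\zeta_n,\mu_n)(K)\to0$
for every compact $K\subset\R^N$ such that $\Sigma(K)$ misses
$\Phi_*(\{y\}\times\operatorname{supp}\sigma)$. For the terms with $\mu_n=0$ this
follows directly from the definition of $\fm(\cdot,0)$.

On the other hand, by Lemma~\ref{select}$(i)$ there is $\fm_a\in\cM$ such that, along
a subsequence, $\fm(\zeta_n,\mu_n)$ gives mass at least $\frac1{2k}$ to each of the
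$k$ disjoint balls $\overline{B_r(a_i)}\subset B$. By \eqref{Phistar} it follows that
$\zeta\in Z_*$. Continuity and Lemma~\ref{select}$(ii)$ now give
$\fm(\zeta,0)=\Pi(\fm(\zeta,0))\in\cM$. So again
$(\zeta,\mu)\in\mathcal G^{-1}(\cM)$, and the claim is proved.

By the approximation and transversality theorems \cite[Chapters 2 and 3]{Hi}, we can
perturb $\mathcal G$, without changing it on $\partial\Omega$, to a smooth map which
is transversal to $\cM$ and for which the preimage of $\cM$ is still compact. This
preimage is a compact one-dimensional manifold with exactly one boundary point. No
such manifold exists.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}.]
Let $\eps\in(0,1)$. By Proposition~\ref{levels} and Lemma~\ref{compact}, there is an
admissible solution $\bu$ such that the fractional part of $\cJ(\bu)/c_\infty$ lies in
$(0,\eps]$. In particular $\bu\ne0$, and so $\cJ(\bu)\ge c_\infty$. Letting
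$\eps\to0$, we obtain admissible solutions $\bu_n$ with
$\cJ(\bu_n)=(j_n+\eps_n)c_\infty$, where $j_n\ge1$ and $\eps_n$ decreases strictly to
zero. Their energies are pairwise distinct.

By Corollary~\ref{semi}, only finitely many $\bu_n$ have a vanishing component, and we
discard these. The others are positive by Lemma~\ref{reg}. By Lemma~\ref{loj}, no
subsequence converges in $H$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{scalar}.]
Take $V_1=V_2=V$ and any $\alpha_1,\alpha_2,\beta$ as in \eqref{hyp}. Let $\bu=(u,v)$
be one of the admissible solutions just found. Put $w=\sqrt{u^2+v^2}$ and
$\bp=(\sqrt{\theta_1}\,w,\sqrt{\theta_2}\,w)$. By \eqref{split} and \eqref{adm},
$$
\frac{D(w^2,w^2)}{k_0+l_0}=\cD(\bu^2,\bp^2)\le\|\bp\|_V^2\le\|\bu\|_V^2
=\frac{D(w^2,w^2)}{k_0+l_0}-(2\beta-\alpha_1-\alpha_2)D(f_{\bu^2},f_{\bu^2}).
$$
Hence $f_{\bu^2}=0$, that is, $\bu=\bp$. Since
$\alpha_1\theta_1+\beta\theta_2=(k_0+l_0)^{-1}$, the function $w/\sqrt{k_0+l_0}$ solves
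the scalar equation. Different $\bu$ give different $w$.
\end{proof}

The last proof follows the one-bubble argument of \cite{BC,GLMY}, now carried out in
$\cK$.

\begin{proof}[\bf Proof of Theorem \ref{second}.]
For $\rho\in\cK\setminus\{0\}$ let $\mathbf b(\rho)=\int\Sigma\,d\fm_\rho\in\R^{N+1}$.
We claim that there is $\eps_*>0$ such that $\mathbf b(\rho)\ne0$ whenever
$E(\rho)\le1+\eps_*$.

Otherwise there are $\rho_n=(u_n^2,v_n^2)$, with $u_n,v_n\ge0$, such that
$\mathbf b(\rho_n)=0$ and $F(\rho_n)\to1$. Let $w_n=\sqrt{u_n^2+v_n^2}$. By
\eqref{chain} and \eqref{be},
$$
D(f_{\rho_n},f_{\rho_n})\to0,\qquad\int(V_1u_n^2+V_2v_n^2)\to0,\qquad
\|w_n-W_{\xi_n,\mu_n}\|\to0
$$
for suitable $\xi_n,\mu_n$. Since $\mathbf b(\rho_n)=0$, the $\mu_n$ stay away from
zero. So $w_n\to W_{\xi,\mu}$ along a subsequence. By \eqref{weak} and \eqref{posdef},
$(u_n,v_n)\rightharpoonup(\sqrt{\theta_1}\,W_{\xi,\mu},\sqrt{\theta_2}\,W_{\xi,\mu})$.
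Then $\Gamma_\mu(\xi)=0$, so $\bar V=0$, contrary to $\Gamma^*>0$. This proves the
claim.

Put $b=(1+\Gamma^*)^2<2$. We may assume that $1+\eps_*<b$. Suppose that there is no
admissible $(PS)_d$ sequence with $c_\infty<d\le bc_\infty$. Take $\Theta$ from
Lemma~\ref{deform} with $a=1+\eps_*/2$ and $a'=1+\eps_*$. By \eqref{crude} and the
claim, the maps
$$
\Sp^N\ni\xi\longmapsto\mathbf b\big(\Theta(R([\xi],\mu))\big),\qquad0<\mu\le1,
$$
are well defined and take values in $\R^{N+1}\setminus\{0\}$. The map for $\mu=1$ is
constant. As $\mu\to0$, they converge uniformly to the inclusion of $\Sp^N$. This is
impossible, because the inclusion is not null-homotopic in $\R^{N+1}\setminus\{0\}$.

Hence Lemma~\ref{compact} gives an admissible solution $\bu^0$ with
$\cJ(\bu^0)+jc_\infty=d\in(c_\infty,bc_\infty]$. As $b<2$, we have $\bu^0\ne0$. Then
$\cJ(\bu^0)\ge c_\infty$, which forces $j=0$. By \eqref{semiineq}, \eqref{diff} and the
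inequalities of H\"older and Sobolev, neither component of $\bu^0$ vanishes. By
Lemma~\ref{reg}, $\bu^0$ is positive.
\end{proof}

\end{document}
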